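\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[Green's functions with prescribed critical sets]{Green's functions with prescribed critical sets\\ on complete manifolds}
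\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on any open manifold of dimension $n\geq3$, every locally finite disjoint union of compact analytic submanifolds of codimension at least~$2$ is exactly the critical set of the minimal Green's function of a complete analytic metric. If additional nondegenerate critical points are allowed, the Green's function can be made to vanish at infinity and to have infinitely many prescribed level sets. This settles two questions of Enciso and Peralta-Salas. The proofs rest on a characterization of the minimal Green's functions that vanish at infinity.
\end{abstract}
\maketitle

\section{Introduction}

Consider a complete open Riemannian manifold $(M,g)$ of dimension $n$ and a fixed point $y\in M$. If the equation
\[
\De_gG=-\de_y
\]
has a positive solution, then it has a smallest one, called the \emph{minimal Green's function} with pole $y$. Our subject is the critical set $\Cr(G)$ of this function, together with its level sets.

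Much is known about the existence, size and asymptotics of Green's functions \cite{LT87,LY86,CM97,Gr99}, and far less about their critical points. Enciso and Peralta-Salas proved that on a surface of finite type there are at most $b_1(M)$ of them \cite{EP12,EP13}. For $n\geq3$ they constructed three complete analytic metrics on $\RR^n$ for which $G$ has, respectively, at least a given finite number of nondegenerate critical points, one level set of prescribed topology, and a critical set of codimension at most~$3$ \cite[Theorem 1.2]{EP12}. They left two questions open \cite[Sections 3 and 5]{EP12}:
\begin{enumerate}
\item[(Q1)] Must $\Cr(G)$ have finitely many components when the topology of $M$ is finitely generated?
\item[(Q2)] Must $\Cr(G)$ have dimension at most $n-3$ when $M$ is contractible?
\end{enumerate}
Their examples approximate the Dirichlet Green's function of a bounded domain. That method captures features which lie in a compact set and are either stable under perturbation or protected by a symmetry. We proceed in the opposite order, choosing the function first and then solving for the metric.

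Our first result says that the critical set can be prescribed exactly, on any open manifold.

\begin{theorem}\label{T:exact}
Let $M$ be an open analytic manifold of dimension $n\geq3$. Let $Z\not\ni y$ be the union of a locally finite family of pairwise disjoint compact analytic submanifolds of $M$, each of codimension at least $2$. Then there is a complete analytic metric on $M$ whose minimal Green's function satisfies
\[
\Cr(G)=Z\,.
\]
The isolated points of $Z$ can be made nondegenerate, with any prescribed Morse indices in $\{1,\dots,n-1\}$.
\end{theorem}

The family may be empty or infinite, its members may have different dimensions, and nothing is assumed about their normal bundles. The restrictions on the codimension and on the indices hold for every nonconstant harmonic function. The case $Z=\emptyset$ shows that the topology of $M$ gives no lower bound for the number of critical points either.

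Lower bounds do appear, through Morse theory, when $G$ tends to zero at infinity. In that setting one must allow some additional critical points, and in exchange one can prescribe a whole sequence of level sets. By a \emph{regular exhaustion} we mean a sequence of connected, relatively compact domains $y\in\Om_1\Subset\Om_2\Subset\cdots$ with analytic boundaries and union $M$, such that no $M\sm\Om_k$ has a compact component.

\begin{theorem}\label{T:levels}
Let $M$ and $Z$ be as in Theorem~\ref{T:exact}, let $(\Om_k)$ be a regular exhaustion whose boundaries avoid $Z$, and let $c_1>c_2>\cdots$ tend to $0$. Then there is a complete analytic metric on $M$ whose minimal Green's function tends to zero at infinity and has the following properties:
\begin{enumerate}
\item Each $c_k$ is a regular value, and $G^{-1}(c_k)=\pd\Om_k$.
\item $\Cr(G)$ is the disjoint union of $Z$ and a closed discrete set of nondegenerate critical points.
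\end{enumerate}
The indices at the isolated points of $Z$ can be prescribed as before.
\end{theorem}

The conditions on $\Om_k$ are necessary by the maximum principle. For $M=\RR^n$, the theorem yields the three conclusions of \cite[Theorem 1.2]{EP12} with a single metric, and it answers (Q1) and (Q2) in the negative. In fact, one Green's function on $\RR^n$ can display, up to isotopy, all compact connected hypersurfaces as level sets and all compact connected submanifolds of higher codimension as components of its critical set (Corollary~\ref{C:universal}). Both questions still have a negative answer for metrics that are bi-Lipschitz to the Euclidean one and have quadratic curvature decay (Corollary~\ref{C:tame}).

These results are derived from the following characterization.

\begin{theorem}\label{T:char}
Let $M$ be an open manifold of dimension $n\geq3$, and let $f$ be a smooth positive function on $M\sm\{y\}$ that tends to zero at infinity.
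\begin{enumerate}
\item $f$ is the minimal Green's function of a complete smooth metric if and only if $\De_{g_0}f=-\de_y$ for some smooth metric $g_0$ defined on a neighborhood of $\Cr(f)\cup\{y\}$.
\item Suppose that $f^{2/(2-n)}$ extends to an analytic function on $M$ with a nondegenerate zero at $y$. Then $f$ is the minimal Green's function of a complete analytic metric if and only if it is harmonic for some analytic metric defined on a neighborhood of $\Cr(f)$.
\end{enumerate}
\end{theorem}

The idea of producing a metric from a closed $(n-1)$-form, built from tubes around transversal curves, is due to Calabi \cite{Ca69}. He used it to characterize the harmonic $1$-forms of Morse type on closed manifolds. Latschev \cite{La06} weakened the hypothesis on the zeros and Volkov \cite{Vo08} allowed arbitrary zero sets. Part (1) of Theorem~\ref{T:char} adapts the Calabi--Volkov theorem to open manifolds with a pole. Calabi's method has recently been applied to $\ZZ/2$-harmonic forms \cite{CHY26}. In that setting, Chen, He and Salm \cite{CHS26} realize any compact codimension $2$ submanifold of $\RR^n$ with trivial normal bundle as the branching set of a two-valued harmonic form, for a smooth metric. The main new points here are the passage to analytic metrics without disturbing a degenerate critical set, a harmonic model along an arbitrary compact submanifold, and the removal of unwanted critical points without losing completeness or minimality.

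Section~\ref{S:prelim} collects some elementary tools. The two parts of Theorem~\ref{T:char} are proved in Sections~\ref{S:smooth} and~\ref{S:analytic}. In Section~\ref{S:main} we prove Theorems~\ref{T:exact} and~\ref{T:levels}, in a form that also covers singular critical sets.

Some conventions will be in force throughout. As in \cite{EP12}, $M$ is connected and oriented. We always take $n\geq3$, and submanifolds have no boundary. We fix an analytic structure on $M$ and an auxiliary analytic metric $g_*$ \cite{Gra58}, with volume form~$\mu$. The Hodge operator of a metric $g$ is $*_g$. We write $M^*:=M\sm\{y\}$ and denote by $\kappa|x|^{2-n}$ the Euclidean Green's function. ``Near $C$'' means ``on some neighborhood of $C$'', and $D^{n-1}$ is the closed unit disk.

\section{Preliminary results on metrics and closed forms}\label{S:prelim}

A function $f$ is harmonic precisely when the $(n-1)$-form $*_gdf$ is closed. In this section we explain how to recover a metric from this form and how to ensure completeness and minimality.

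To a metric $g$ we associate the positive definite symmetric tensor $A:=(dV_g/\mu)\,g^{-1}$, so that
\begin{equation}\label{star}
*_gdf=\iota_{A\,df}\,\mu\,.
\end{equation}
Since $n\geq3$, the map $g\mapsto A$ is a bijection. Its inverse is the analytic map $g=(\det A)^{1/(n-2)}A^{-1}$, where the determinant is taken in a frame of unit $\mu$-volume.

\begin{lemma}\label{L:metric}
Let $f\in C^\infty(M^*)$, and let $j$ be an $(n-1)$-form on $M^*$ with $df\wedge j>0$ off $\Cr(f)$. Suppose that $j=*_{g_0}df$ for a metric $g_0$ defined near a closed subset $C\supset\Cr(f)$ of $M^*$. Then $j=*_gdf$ for a metric $g$ on $M^*$ that equals $g_0$ near~$C$.
\end{lemma}
\begin{proof}
Write $j=\iota_J\mu$ and $\xi:=\nabla_{g_*}f$. Off $\Cr(f)$ we have $df(J)>0$, so
\[
A_1:=\frac{J\otimes J}{df(J)}+g_*^{-1}-\frac{\xi\otimes\xi}{df(\xi)}
\]
is positive definite and satisfies $A_1df=J$. Both conditions are convex, so a partition of unity patches $A_1$ to the tensor associated with $g_0$.
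\end{proof}

\begin{lemma}\label{L:glue}
Suppose that $W=f^{-1}([a,b])$ is compact, connected and free of critical points. Let $j_0,j_1$ be closed $(n-1)$-forms on $W$ with $df\wedge j_i>0$ and with the same integral over a level set. Then there is a closed form $j$ with $df\wedge j>0$ that equals $j_0$ near $f^{-1}(a)$ and $j_1$ near $f^{-1}(b)$.
\end{lemma}
\begin{proof}
As $W$ is the product of an interval and a connected level set, $j_1-j_0=d\alpha$ for some $\alpha$. Take $j:=j_0+d(\chi(f)\alpha)$, where $\chi:[a,b]\to[0,1]$ is $0$ near $a$ and $1$ near $b$. Then $df\wedge j=(1-\chi)\,df\wedge j_0+\chi\,df\wedge j_1>0$.
\end{proof}

\begin{lemma}\label{L:complete}
Let $g$ be a metric on $M$ and $f\in C^\infty(M^*)$. Let $N\subset M^*\sm\Cr(f)$ be an open set containing the boundaries of an exhaustion of $M$ by relatively compact smooth domains. Then there is a complete metric $\tilde g$ with $*_{\tilde g}df=*_gdf$ such that $\tilde g-g$ is supported in $N$.
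\end{lemma}
\begin{proof}
On $N$, split $g=|df|_g^{-2}df^2+g^\top$ orthogonally. For a function $\la\geq1$ with $\supp(\la-1)\subset N$, set
\[
\tilde g:=\la^{2(n-1)}|df|_g^{-2}df^2+\la^2g^\top\,.
\]
This divides $|df|$ by $\la^{n-1}$ and multiplies the area form of $\ker df$ by $\la^{n-1}$, so $*df$ is unchanged. Since $\tilde g\geq\la^2g$, we can take $\la$ so large on disjoint collars of the given boundaries that any path crossing one of them has length at least~$1$.
\end{proof}

We recognize minimal Green's functions through the following condition on a pair $(g,f)$:
\begin{itemize}
\item[(M)] There are functions $\eta_k\in C_c^\infty(M)$ with values in $[0,1]$, equal to $1$ on any given compact set for large $k$, such that $\int f^2|d\eta_k|_g^2\,dV_g\to0$.
\end{itemize}
It persists if $g$ is replaced by a bi-Lipschitz equivalent metric and $f$ is multiplied by a bounded function.

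\begin{lemma}\label{L:minimal}
Let $f>0$ satisfy $\De_gf=-\de_y$ on $M$. If \textup{(M)} holds, then $f$ is the minimal Green's function. Condition \textup{(M)} holds whenever $f$ tends to zero at infinity.
\end{lemma}
\begin{proof}
The difference $w:=f-G$ is harmonic on $M$, and $0\leq w\leq f$. Caccioppoli's inequality $\int\eta_k^2|dw|^2\leq4\int w^2|d\eta_k|^2$ shows that $w$ is constant. If this constant were positive, we would have $\int|d\eta_k|^2\to0$, so all compact sets would have zero capacity. This is impossible when a positive Green's function exists \cite[Theorem 5.1]{Gr99}.

If $f$ tends to zero, take $\eta_k:=\chi(kf)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty]$. The flux of $f$ through each regular level set is $1$, so the coarea formula gives
\[
\int f^2|d\eta_k|^2\leq C\int_{\{1/k<f<2/k\}}|df|^2=\frac Ck\,.\qedhere
\]
\end{proof}

The critical set of a nonconstant harmonic function on a connected smooth Riemannian manifold has locally finite $(n-2)$-dimensional Hausdorff measure \cite{HHHN99}. Let us call a closed set \emph{thin} if its $(n-1)$-dimensional measure is zero. Such critical sets are therefore thin, and removing a thin set does not disconnect any connected open set.

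The last lemma of this section is the classical device of pushing points to infinity along rays.

\begin{lemma}\label{L:rays}
Let $C\subset M$ be thin, and let $P$ be a closed discrete subset of $M$ disjoint from $C$. Then there exist a locally finite union $R\supset P$ of disjoint, properly embedded closed rays and a diffeomorphism $\Psi:M\to M\sm R$ that is the identity near $C$.
\end{lemma}
\begin{proof}
Exhaust $M$ by compact sets $\emptyset=K_0\subset K_1\subset\cdots$ such that no component of $M\sm K_m$ is relatively compact. Each component of $M\sm K_m$ contains a component of $M\sm K_{m+1}$ and remains connected when $C$ is removed. Hence each $p\in P\cap(K_{m+1}\sm K_m)$ is the origin of a proper path in $M\sm(K_m\cup C)$. These paths form a locally finite family. As $n\geq3$, a small perturbation makes them embedded and disjoint.

Thicken them to a locally finite family of disjoint closed tubes $[-1,\infty)\times D^{n-1}$ in $M\sm C$, in which the rays are $[0,\infty)\times\{0\}$. Let $b\geq0$ be a bump function with small support and $b(0,0)=1$. The map
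\[
(t,x)\mapsto\Big(t+\int_{-1}^t\frac{b(s,x)}{s^2+|x|^2}\,ds,\;x\Big)
\]
is a diffeomorphism from the tube minus the ray onto the tube, and it is the identity near the boundary. Let $\Psi$ be its inverse on each tube and the identity elsewhere.
\end{proof}

\section{Green's functions that vanish at infinity}\label{S:smooth}

In this section we prove part (1) of Theorem~\ref{T:char}. Necessity is trivial, and sufficiency is contained in the following statement.

\begin{theorem}\label{T:smooth}
Let $f\in C^\infty(M^*)$ be positive and tend to zero at infinity. Suppose that $\De_{g_0}f=-\de_y$ for a smooth metric $g_0$ on an open set $U\supset\Cr(f)\cup\{y\}$. Then $f$ is the minimal Green's function of a complete smooth metric that equals $g_0$ near $y$ and is a locally constant multiple of $g_0$ near $\Cr(f)$.
\end{theorem}

Write $Z:=\Cr(f)$. By the usual asymptotics at the pole \cite{GS55}, $f$ tends to $+\infty$ at $y$ and has no critical points nearby. Thus $f:M^*\to(0,\infty)$ is proper, and its high level sets are connected. By unique continuation the interior of $Z$ is closed in $M^*$, hence empty. It follows that $Z$ is thin.

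A \emph{transversal} is a smooth path $\gamma:I\to M^*$ with $f(\gamma(t))=t$. We call it \emph{full} if $I=(0,\infty)$. Transversals avoid $Z$. In a chart having $f$ as a coordinate they are graphs, so they can be concatenated, with the corner rounded off in an arbitrarily small neighborhood and still passing through the junction point.

Fix regular values $a_k$ ($k\in\ZZ$) decreasing from $+\infty$ to $0$, and consider the compact sets $W_k:=f^{-1}([a_{k+1},a_k])$. The existence of enough transversals is established in Lemma~\ref{L:trans}, after the main argument.

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
Let $V$ be the open set given by Lemma~\ref{L:trans}, whose closure avoids $Z$. For each $k$ we construct a closed $(n-1)$-form $j_k$ on $M^*$ such that:
\begin{enumerate}
\item[(a)] $df\wedge j_k\geq0$ everywhere, with strict inequality on $W_k\sm Z$.
\item[(b)] $j_k=*_{g_0}df$ near $Z_k:=Z\cap W_k$.
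\item[(c)] $j_k$ is supported in $V\cup\inte W_k$.
\end{enumerate}

Choose $\chi\in C_c^\infty(U\cap\inte W_k)$ equal to $1$ near $Z_k$. The $n$-form $d(\chi\,{*_{g_0}df})$ has compact support in $\inte W_k\sm Z$, and its integral over each component $O$ of $\inte W_k$ is zero. Since $O\sm Z$ is connected, this form equals $d\alpha$ for some $\alpha$ with compact support in $\inte W_k\sm Z$. Therefore
\[
j_k^0:=\chi\,{*_{g_0}df}-\alpha
\]
is closed, is supported in $\inte W_k$, and equals $*_{g_0}df$ on an open set $N_k\supset Z_k$.

Each point $p\in W_k\sm N_k$ lies on a full transversal contained in $V\cup\inte W_k$. Thicken it along the level sets to a tube $(0,\infty)\times D^{n-1}$, properly embedded in $M^*$ and contained in $(V\cup\inte W_k)\sm Z$, with positively oriented coordinates $(f,x_1,\dots,x_{n-1})$. If $b\geq0$ is a bump function on the open disk with $b(0)>0$, then
\[
\omega_p:=b(x)\,dx_1\wedge\dots\wedge dx_{n-1}
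\]
extends by zero to a closed form on $M^*$. It vanishes near $Z$ and satisfies $df\wedge\omega_p\geq0$, with strict inequality at $p$. By compactness, a finite sum $\omega$ of these forms has $df\wedge\omega>0$ on $W_k\sm N_k$. For a large constant $\Lambda$, the form $j_k:=j_k^0+\Lambda\omega$ satisfies (a)--(c).

Now choose $\ep_k>0$ so small that $j:=\sum_k\ep_kj_k$ converges in $C^\infty$ on compact subsets of $M^*$. Then $j$ is closed and $df\wedge j>0$ off $Z$. Only the $k$-th term is nonzero on $\inte W_k\sm\overline V$, so $j=\ep_k\,{*_{g_0}df}$ near $Z_k$. This is the Hodge dual of $df$ for the metric $\ep_k^{2/(n-2)}g_0$.

Multiplying all the $\ep_k$ by one positive constant, we arrange that $j$ and $*_{g_0}df$ have the same integral over a high level set. By Lemma~\ref{L:glue} we may then assume that $j=*_{g_0}df$ in a punctured neighborhood of $y$. Lemma~\ref{L:metric} gives a metric $g$ on $M$, of the required form near $Z\cup\{y\}$, with $*_gdf=j$. Hence $\De_gf=-\de_y$. Lemma~\ref{L:complete}, applied near the level sets $f^{-1}(a_k)$ with $k\geq1$, makes $g$ complete. Finally, $f$ is minimal by Lemma~\ref{L:minimal}.
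\end{proof}

\begin{lemma}\label{L:trans}
There is an open set $V\subset M^*$ with $\overline V\cap Z=\emptyset$ such that, for every $k$, each point of $W_k\sm Z$ lies on a full transversal contained in $V\cup\inte W_k$.
\end{lemma}
\begin{proof}
We first show that a regular point $p$ can be joined by a transversal to any level. Let $E$ be the set of points below the level $f(p)$ that are joined to $p$ by a transversal. It is open and nonempty. Suppose that $c:=\inf_Ef>0$, so that $\overline E$ is compact. Every point of $\overline E\cap f^{-1}(c)$ is critical, since near a regular one we could prolong a transversal below the level $c$. Hence, for small $\de>0$, the nonempty open set $E_\de:=E\cap\{f<c+\de\}$ has compact closure in $U\sm\{y\}$.

Nonconstant gradient lines are reparametrized transversals. So the flow $\phi_t$ of $-\nabla_{g_0}f$ is defined on $E_\de$ for all $t\geq0$ and maps $E_\de$ into itself. This flow preserves the $g_0$-volume, so $\phi_1(E_\de)$ has full measure in $E_\de$ and
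\[
\int_{E_\de}f\circ\phi_1\,dV_{g_0}=\int_{E_\de}f\,dV_{g_0}\,.
\]
This contradicts the inequality $f\circ\phi_1<f$ on $E_\de$. Thus $\inf_Ef=0$. The same argument with the flow of $\nabla_{g_0}f$ handles the levels above $f(p)$.

In particular, each point of $\pd W_k$ is an endpoint of a transversal $[a_{k+1},a_k]\to W_k$. A compact tube of transversals around it does the same for all nearby points of $\pd W_k$, so finitely many tubes serve the whole of $\pd W_k$. The union of these tubes over all $k$ is closed in $M^*$ and disjoint from $Z$. Let $V$ be a neighborhood of this union whose closure avoids $Z$. Given $p\in W_k\sm Z$, join it to both boundary levels of $W_k$, and continue through the chosen tubes.
\end{proof}

\section{Green's functions of analytic metrics}\label{S:analytic}

Our goal in this section is to make the metric analytic. A plain approximation would destroy a degenerate critical set. Instead, we approximate the function, the closed form and the tensor $A$ separately, with errors that vanish to high order on the critical set, and then restore \eqref{star} by an algebraic correction.

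Here ``small'' refers to the Whitney (strong) $C^\infty$ topology. We use two classical facts about a real analytic manifold \cite{Car57,Gra58,Wh34}. First, coherent analytic sheaves have no higher cohomology (Cartan's Theorem B); in particular, the inclusion of analytic forms into smooth forms induces an isomorphism in de Rham cohomology. Second, the analytic sections of an analytic vector bundle are dense among the smooth ones.

\begin{lemma}\label{L:approx}
Let $q$ be a smooth function on an analytic manifold. Assume that its zero set $S$ is nowhere dense and that $q$ is analytic near $S$. Let $s$ be a smooth section of an analytic vector bundle $E$ which is analytic near $S$.
\begin{enumerate}
\item There are arbitrarily small smooth sections $e$, analytic near $S$, such that $s+qe$ is analytic everywhere.
\item If $s$ is a closed form of degree at least $2$, there are arbitrarily small smooth forms $e$, analytic near $S$, such that $s+d(qe)$ is analytic everywhere.
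\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the sheaf of analytic sections of $E$, and let $\mathcal I$ be the ideal sheaf generated by $q$ near $S$ and by $1$ off $S$. Then $\mathcal{IE}$ is locally free, so it is the sheaf of sections of an analytic bundle $E'$. Multiplication by $q$ is a smooth isomorphism $E\to E'$ that is analytic near $S$. The section $s$ defines a global section of $\mathcal E/\mathcal{IE}$, which lifts to an analytic section $s_0$ of $E$ because $H^1(\mathcal{IE})=0$. Then $s-s_0$ is a smooth section of $E'$ that is analytic near $S$. Approximate it by an analytic section $s_1$ of $E'$. We get $s_0+s_1=s+qe$ with $e$ as in (1).

For (2), write $s=\omega+d\alpha$ with $\omega$ closed and analytic. On a neighborhood $N$ of $S$ the exact form $d\alpha$ is analytic, so it has an analytic primitive $\alpha_1$ there. The closed form $\alpha-\alpha_1$ equals $\alpha_2+d\nu$ on $N$, with $\alpha_2$ analytic. Replace $\alpha$ by $\alpha-d(\chi\nu)$, where $\chi$ is supported in $N$ and equals $1$ near $S$. Then $\alpha$ is analytic near $S$, and we apply (1) to it.
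\end{proof}

\begin{theorem}\label{T:analytic}
Let $g$ be a smooth metric on $M$ and let $f>0$ satisfy $\De_gf=-\de_y$. Assume that $g$ is analytic near $Z:=\Cr(f)$, and that $g$ is Euclidean and $f=\kappa|x|^{2-n}$ in some analytic chart $x$ centered at $y$. Then there exist an analytic metric $g'$ and a function $f'>0$ with $\De_{g'}f'=-\de_y$ such that:
\begin{enumerate}
\item $g'-g$ and $f'/f-1$ are as small as we wish.
\item $\Cr(f')=Z$, and $f'$ has the same $2$-jet as $f$ at each point of $Z$.
\item If $f$ is analytic on $M^*$, then $f'=f$. If $f$ is analytic near a properly embedded analytic hypersurface $T\subset M$ disjoint from $Z\cup\{y\}$, one can take $f'=f$ on $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set
\[
u:=(f/\kappa)^{2/(2-n)}\,,\qquad h:=|du|_{g_*}^2\,,\qquad q:=uh\,.
\]
These functions are smooth on $M$, and $u=|x|^2$ near $y$. The zero set of both $h$ and $q$ is $S:=Z\cup\{y\}$. By elliptic regularity, all three are analytic near $S$. The form
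\[
j:=u^{-n/2}\,{*_gdu}
\]
is a constant multiple of $*_gdf$, so it is closed on $M^*$. Taking the chart positively oriented, $j$ coincides near $y$ with the closed Euclidean form $\Theta:=|x|^{-n}\,{*d|x|^2}$.

The symbol $\cR_m$ will stand for any tensor field $q^me$, where $e$ is smooth on $M$, analytic near $S$, and can be made arbitrarily small by our choices. Note that $d\cR_m=\cR_{m-1}$, and that $\cR_m/u$ and $\cR_m/h$ are of type $\cR_{m-1}$.

\smallskip\noindent\emph{The function.}
Lemma~\ref{L:approx} gives an analytic function $u'=u+\cR_3$. If $u$ is already analytic, we take $u'=u$. If $T$ is given, we apply the lemma with $q^3\psi$ in place of $q^3$, where $\psi$ is the squared $g_*$-distance to $T$ near $T$, equals $1$ near $S$, and is positive off $T$. Then $u'=u$ on $T$. With $h':=|du'|_{g_*}^2$ we have
\begin{equation}\label{uprime}
u'=u\,(1+\cR_2)\,,\qquad du'=du+\cR_2\,,\qquad h'=h\,(1+\cR_1)\,.
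\end{equation}
Hence $f':=\kappa\,u'^{\,1-n/2}$ satisfies all the conditions imposed on it in (1)--(3).

\smallskip\noindent\emph{The closed form.}
We next find a closed analytic form $j'$ on $M^*$ such that
\begin{equation}\label{jprime}
u^{n/2}(j'-j)=\cR_2\,.
\end{equation}

We start with the singular part. There is a smooth map $F:M\to\RR^n$ that equals $x$ near $y$ and has no other zeros. Indeed, extend $x$ to a map having $0$ as a regular value, and compose it with the diffeomorphism of Lemma~\ref{L:rays}, taking as $P$ the other zeros and $C=\{y\}$. Let $B'\Subset B$ be small coordinate balls around $y$, disjoint from $Z$, on which $F=x$, $u=|x|^2$ and $j=\Theta$. Let $q_0$ be smooth, equal to $q$ on $B$ and positive on $M^*$. By Lemma~\ref{L:approx} there is an analytic map $F'=F+q_0^3e$ with $e$ small and analytic near $y$. Put
\[
F_1:=F+(1-\chi)q_0^3e\,,
\]
where $\chi\in C_c^\infty(B)$ equals $1$ on $B'$. Both $F'$ and $F_1$ vanish only at $y$, and they agree off $\supp\chi$. On $B$ each of them is of the form $x+\cR_3$, so its squared norm is $u(1+\cR_2)$ and its differential is $dx+\cR_2$. Therefore
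\begin{equation}\label{sing}
u^{n/2}(F'^*\Theta-F_1^*\Theta)=\cR_2\,.
\end{equation}

The remainder $j_1:=j-F_1^*\Theta$ extends to a closed form on $M$ that vanishes on $B'$ and is analytic near $Z$. To approximate it we must take into account that $u^{n/2}$ is not analytic at $y$ when $n$ is odd. For this purpose we introduce the manifold
\[
N:=\{(p,r)\in M\times\RR:\ r\neq0\text{ or }p\in B'\}\,,
\]
with the involution $\tau(p,r):=(p,-r)$ and the analytic function $Q:=r^2h'(p)$. The form $\beta:=(\operatorname{sign}r)^nj_1$ is smooth and closed on $N$, is analytic near $Q^{-1}(0)$, and satisfies $\tau^*\beta=(-1)^n\beta$. Lemma~\ref{L:approx} yields a closed analytic form
\[
\beta'=\beta+d(Q^3e_0)=\beta+Q^2e_1\,,
\]
with $e_0,e_1$ small and analytic near $Q^{-1}(0)$. Replacing $e_0$ by $\frac12(e_0+(-1)^n\tau^*e_0)$, we may assume that $r^ne_1$ is $\tau$-invariant.

Consider the analytic map $\sigma:M^*\to N$ given by $\sigma(p):=(p,\sqrt{u'(p)})$. Then $\sigma^*\beta=j_1$, and so
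\[
u'^{\,n/2}(\sigma^*\beta'-j_1)=(u'h')^2\,\sigma^*(r^ne_1)\,.
\]
Near $(y,0)$, the invariant analytic form $r^ne_1$ can be written as $a(p,r^2)+d(r^2)\wedge b(p,r^2)$ with $a,b$ analytic. Hence $\sigma^*(r^ne_1)$ extends analytically across $y$. It is analytic near $Z$ because $Q$ vanishes on $\sigma(Z)$. It is also small, since $m$ derivatives of an even function with respect to $r^2$ are controlled by $2m$ derivatives with respect to $r$. In view of \eqref{uprime}, we obtain $u^{n/2}(\sigma^*\beta'-j_1)=\cR_2$. Together with \eqref{sing}, this shows that $j':=F'^*\Theta+\sigma^*\beta'$ satisfies \eqref{jprime}.

\smallskip\noindent\emph{The metric.}
Let $A$ be the tensor associated with $g$, and define a vector field $X$ by $\iota_X\mu=u'^{\,n/2}j'$. By \eqref{uprime} and \eqref{jprime}, $X=A\,du+\cR_2$. In particular $X$, which is analytic on $M^*$, extends analytically across $y$. Lemma~\ref{L:approx} provides an analytic symmetric tensor $A_1=A+\cR_2$. Then $X-A_1du'=\cR_2$, so by \eqref{uprime}
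\[
X-A_1du'=h'^{\,2}w
\]
for a small vector field $w$ that is analytic near $S$. Since $h'\neq0$ off $S$, the same identity shows that $w$ is analytic everywhere. With $\xi:=\nabla_{g_*}u'$, define
\[
A':=A_1+h'\,(w\otimes\xi+\xi\otimes w)-du'(w)\,\xi\otimes\xi\,.
\]
This tensor is analytic, symmetric and close to $A$, hence positive definite. Since $du'(\xi)=h'$, it satisfies $A'du'=A_1du'+h'^{\,2}w=X$.

Let $g'$ be the corresponding analytic metric. By \eqref{star}, $*_{g'}df'=\kappa(1-\frac n2)\,j'$, so $f'$ is $g'$-harmonic on $M^*$. By \eqref{jprime}, the integral of $j'-j$ over the sphere $|x|=\ep$ tends to zero with $\ep$, so $f'$ has the same flux at $y$ as $f$. As $f'=O(|x|^{2-n})$ and $|df'|=O(|x|^{1-n})$, Green's formula gives $\De_{g'}f'=-\de_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:char}, part (2)]
Only sufficiency needs proof. By the analytic Morse lemma, $f=\kappa|x|^{2-n}$ in an analytic chart at $y$, where we take $g_0$ to be Euclidean. Apply Theorem~\ref{T:smooth} and then Theorem~\ref{T:analytic}, with $f'=f$ and $g'\geq g/2$. The metric $g'$ is complete, and $f$ is minimal by Lemma~\ref{L:minimal}.
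\end{proof}

An indefinite quadratic form is harmonic for a suitable constant metric. The analytic Morse lemma and the maximum principle therefore give a purely topological criterion.

\begin{corollary}
Let $u:M\to[0,\infty)$ be a proper analytic Morse function that vanishes exactly at $y$. Then $u^{1-n/2}$ is the minimal Green's function of a complete analytic metric if and only if $u$ has no local extrema other than $y$.
\end{corollary}

\section{Green's functions with prescribed critical and level sets}\label{S:main}

We now prove Theorems~\ref{T:exact} and~\ref{T:levels}, which follow by combining Theorem~\ref{T:main} and Proposition~\ref{P:model} below. The theorem reduces the problem to a neighborhood of $Z$, and the proposition solves it there for submanifolds.

\begin{definition}
Let $r\in\{\infty,\omega\}$. A set $Z\subset M^*$ is \emph{$C^r$-admissible} if it is the union of a family of disjoint compact sets that is locally finite in $M$, and $Z=\Cr(v)$ for a function $v$ that is harmonic for some $C^r$ metric on an open neighborhood of $Z$.
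\end{definition}

Such a function $v$ is nonconstant on each component of its domain, since otherwise that component would be open and closed in $M$. Thus $Z$ is thin and $v$ has no local extrema.

\begin{theorem}\label{T:main}
Let $Z$ be $C^r$-admissible.
\begin{enumerate}
\item Given a regular exhaustion $(\Om_k)$ whose boundaries avoid $Z$ and numbers $c_1>c_2>\cdots$ tending to $0$, there is a complete $C^r$ metric whose minimal Green's function tends to zero at infinity and has properties \textup{(1)} and \textup{(2)} of Theorem~\ref{T:levels}.
\item There is a complete $C^r$ metric whose minimal Green's function has $\Cr(G)=Z$.
\end{enumerate}
In both cases, the Hessian of $G$ at each point of $Z$ is a positive multiple of that of~$v$.
\end{theorem}

In particular, a compact subset of $M^*$ is the critical set of the minimal Green's function of a complete $C^r$ metric if and only if it is $C^r$-admissible. One step of the proof, the removal of local extrema, is deferred to Lemma~\ref{L:extrema}.

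\begin{proof}
\emph{Part \textup{(1)}.} Take an analytic chart $x$ centered at $y$ and a ball $\Om_0=\{|x|<\rho\}\Subset\Om_1\sm Z$ with $c_0:=\kappa\rho^{2-n}>c_1$. For $k\geq0$, let $Y_k:=\Om_{k+1}\sm\overline{\Om_k}$. The closure of each component of $Y_k$ meets $\pd\Om_k$, because $\Om_{k+1}$ is connected. It also meets $\pd\Om_{k+1}$, because $M\sm\Om_k$ has no compact components.

Using a partition of unity, choose $f\in C^\infty(M^*)$ such that:
\begin{itemize}
\item $f=\kappa|x|^{2-n}$ near $\overline{\Om_0}$.
\item $f=c_k$ on $\pd\Om_k$, and $f$ is analytic and has no critical points near $\pd\Om_k$.
\item $f=\frac12(c_k+c_{k+1})+\ep_kv$ near the compact set $Z\cap Y_k$, with $\ep_k>0$ small.
\item $c_{k+1}<f<c_k$ on $Y_k$.
\end{itemize}
After a generic perturbation supported away from $Z$, $\overline{\Om_0}$ and the hypersurfaces $\pd\Om_k$, the function $f$ has finitely many critical points in each $Y_k\sm Z$, all nondegenerate.

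Suppose that one of them, $p$, is a local minimum. Let $W$ be the component of $Y_k$ containing $p$, with all other critical points removed. Then $W$ is open and connected, and $\inf_Wf\leq c_{k+1}<f(p)$. By Lemma~\ref{L:extrema}, a modification with compact support in $W$ replaces $p$ by finitely many nondegenerate saddles. Local maxima are treated in the same way, using $-f$. After finitely many steps $f$ has no local extrema in $Y_k$, and this forces $c_{k+1}<f<c_k$ there once more.

Let $P:=\Cr(f)\sm Z$, a closed discrete set of nondegenerate saddles. Near each point of $P$, replace $f$ by its second order Taylor polynomial in an analytic chart. Done with a cutoff on a small enough ball, this change is $C^2$-small and creates no new critical points. Now $f$ is harmonic near each point of $P$ for a constant metric in that chart.

By Theorem~\ref{T:smooth}, $f$ is the minimal Green's function of a complete smooth metric $g$, which settles the case $r=\infty$. If $r=\omega$, the pair $(g,f)$ satisfies the hypotheses of Theorem~\ref{T:analytic}, which we apply with $T=\bigcup_{k\geq1}\pd\Om_k$. The new metric is complete and $f'$ tends to zero, so $f'$ is the minimal Green's function. Its critical set is $Z\cup P$, with the same Hessians as before. Since $f'=c_k$ on $\pd\Om_k$, the maximum principle shows that $f'>c_k$ in $\Om_k$ and $f'<c_k$ outside $\overline{\Om_k}$.

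\smallskip\noindent\emph{Part \textup{(2)}.}
There is a regular exhaustion $(\Om_k)$ whose boundaries avoid $Z$. To see this, take a proper smooth function $M\to[0,\infty)$ that is constant on each compact piece of $Z$. Consider a sequence of regular values tending to infinity that are not attained on $Z$. In each sublevel set take the component of $y$, and add to it the compact components of its complement. It remains to pass to a subsequence and to perturb the boundaries so that they become analytic.

Let $g$, $f$ and $P$ be the smooth objects constructed in part (1), before Theorem~\ref{T:analytic} is applied. By Lemma~\ref{L:minimal}, condition (M) holds with some cutoffs $\eta_k$. Let $R\supset P$ and $\Psi$ be given by Lemma~\ref{L:rays} with $C=Z\cup\{y\}$, and set
\[
\hat g:=\Psi^*g\,,\qquad\hat f:=f\circ\Psi\,.
\]
Then $\De_{\hat g}\hat f=-\de_y$ and $\Cr(\hat f)=Z$, and nothing has changed near $Z\cup\{y\}$.

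We claim that $(\hat g,\hat f)$ satisfies (M). As $n\geq3$, compact smooth arcs have zero capacity. So there are functions $\zeta_k\in C_c^\infty(M^*)$ with values in $[0,1]$, equal to $1$ near $R\cap\supp\eta_k$ and supported within distance $1/k$ of $R$, such that $\int f^2|d\zeta_k|_g^2\,dV_g<1/k$. The functions $\eta_k(1-\zeta_k)$ have compact support in $M\sm R$, and they equal $1$ on any given compact subset of $M\sm R$ for large $k$. Their pullbacks $\hat\eta_k$ by $\Psi$ are the cutoffs required in (M).

The metric $\hat g$ need not be complete. However, the compact sets $\supp d\hat\eta_k$ and $\pd\Om_l$ leave every compact subset of $M$ as $k,l\to\infty$. Choosing indices alternately, we pass to subsequences for which no $\supp d\hat\eta_k$ meets any $\pd\Om_l$. Apply Lemma~\ref{L:complete} with
\[
N:=M^*\sm\Big(Z\cup\bigcup_k\supp d\hat\eta_k\Big)\,.
\]
This makes the metric complete without changing the equation or the integrals in (M). If $r=\omega$, we then apply Theorem~\ref{T:analytic}, which preserves completeness, condition (M), the critical set and the Hessians. In either case, Lemma~\ref{L:minimal} shows that the resulting function is the minimal Green's function.
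\end{proof}

The next lemma is a variant of the elimination of critical points of index $0$ in Morse theory (compare \cite[Section 8]{Mi65}). We give a direct proof.

\begin{lemma}\label{L:extrema}
Let $f$ be a smooth function on a connected $n$-manifold $W$ whose only critical point is a nondegenerate local minimum $p$. Suppose that $\inf_Wf<f(p)$. Then $f$ can be modified on a compact set so that all its critical points are nondegenerate, with index between $1$ and $n-1$.
\end{lemma}
\begin{proof}
Choose an embedded cylinder $K=[0,2]\times D^{n-1}$, with coordinates $(t,x)$, such that $p=(1,0)$ and $f(0,0)<f(p)$. Choose a function $\ell(t)$ with $\ell'>0$ and
\[
\ell(0)>f(0,0)\,,\qquad\ell(1)<f(p)\,,\qquad\ell(2)>f(2,0)\,.
\]
The function $\varphi:=\ell(t)+|x|^2/\ep^2$ has no critical points, and $\varphi>f$ on $\pd K$ for small~$\ep$. Let $\theta$ be a smooth function with $\theta(s)=\max\{s,0\}$ for $|s|\geq1$ and $\theta''>0$ on $(-1,1)$. For $0<\de<\de_0:=\frac12(f(p)-\ell(1))$, consider the regularized minimum
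\[
\tilde f:=f-\de\,\theta\big((f-\varphi)/\de\big)\,.
\]
For small $\de$ it equals $f$ near $\pd K$, and we extend it by $f$ outside $K$. With $\la:=\theta'((f-\varphi)/\de)\in[0,1]$,
\begin{align*}
d\tilde f&=(1-\la)\,df+\la\,d\varphi\,,\\
D^2\tilde f&=(1-\la)\,D^2f+\la\,D^2\varphi-\de^{-1}\theta''\,(df-d\varphi)\otimes(df-d\varphi)\,.
\end{align*}

Let $z$ be a critical point of $\tilde f$. Then $\la(z)\neq1$ because $d\varphi\neq0$. Also $\la(z)\neq0$, because $df$ vanishes only at $p$, where $\la=1$. So $z$ lies in the compact set $E:=\{|f-\varphi|\leq\de_0\}\subset K$, which does not contain $p$. Moreover, at $z$,
\[
\la=\frac{|df|}{|df|+|d\varphi|}\,,\qquad|df-d\varphi|=|df|+|d\varphi|\,.
\]
On $E$ we have $|x|\leq C\ep$, and hence $|d\varphi|\leq C/\ep$, with constants independent of $\ep$ and~$\de$.

Since $n-1\geq2$, there is a unit vector $a$ in the $x$-directions that is annihilated by $df-d\varphi$ at $z$. For this vector,
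\[
D^2\tilde f(a,a)=(1-\la)\,D^2f(a,a)+2\la/\ep^2\,.
\]
This is positive if $z$ lies in a fixed neighborhood of $p$ on which $D^2f>0$. Outside that neighborhood $|df|$ is bounded below, so $\la\geq c\ep$, and the expression is again positive once $\ep$ is small.

Fix such an $\ep$. On $E$, both $|df|$ and $|d\varphi|$ lie between positive constants. So $\la(z)$ stays in a compact subset of $(0,1)$, and the factors $\theta''$ and $|df-d\varphi|$ at $z$ are bounded below independently of $\de$. For small $\de$, the Hessian at $z$ therefore has a negative direction too.

Thus $D^2\tilde f$ is indefinite on the compact set $\Cr(\tilde f)$. A generic, $C^2$-small, compactly supported perturbation of $\tilde f$ has the stated properties.
\end{proof}

It remains to show that submanifolds are admissible. A Morse--Bott saddle along a submanifold exists only if its normal bundle splits, so we allow the normal Hessian to degenerate.

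\begin{proposition}\label{P:model}
Every set $Z$ as in Theorem~\ref{T:exact} is $C^\omega$-admissible. The function $v$ can be chosen nondegenerate, with any index in $\{1,\dots,n-1\}$, at each isolated point of $Z$.
\end{proposition}
\begin{proof}
The components of $Z$ have disjoint neighborhoods, so it suffices to treat one of them, $L$. If $L$ is a point, take a traceless nondegenerate quadratic form of the desired index in an analytic chart.

Otherwise, use the exponential map of $g_*$ to identify a neighborhood of $L$ with a neighborhood of the zero section of its normal bundle $E$, whose rank is $k\geq2$. The induced metrics on $L$ and on the fibers, together with the normal connection, define an analytic metric $g_0$ on $E$ for which the horizontal and vertical spaces are orthogonal. Straight lines in the fibers and horizontal lifts of geodesics of $L$ are geodesics of $g_0$.

Let $H\to L$ be the bundle of traceless quadratic forms on $E$, and let $\mathcal D:=\operatorname{tr}\nabla^2$ be its connection Laplacian. We regard a section $B$ of $H$ as a function on $E$, and write $\rho$ for the norm in the fibers. Summing second derivatives along the geodesics just described gives
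\begin{equation}\label{lap}
\De_{g_0}(\rho^{2m}B)=\rho^{2m}\,\mathcal DB+2m(2m+k+2)\,\rho^{2m-2}B\,.
\end{equation}
If $\mathcal DB=-\la B$, then $B$ is analytic by elliptic regularity. Set
\[
v_B:=B\sum_{m=0}^\infty b_m\la^m\rho^{2m}\,,\qquad b_0:=1\,,\quad b_m:=\frac{b_{m-1}}{2m(2m+k+2)}\,.
\]
The series is entire in $\rho^2$, and $v_B$ is harmonic by \eqref{lap}. We extend the definition of $v_B$ linearly to finite sums of eigensections.

These sums are dense among the smooth sections of $H$, so some finite-dimensional space $\mathcal B$ of them spans every fiber. Let $\Sigma$ be the unit sphere bundle of $E$. Since $k\geq2$, for each unit vector there is a traceless form that does not vanish on it. Hence the map $(B,\vartheta)\mapsto B(\vartheta)$ is a submersion $\mathcal B\times\Sigma\to\RR$. By parametric transversality, we can choose $B\in\mathcal B$ so that $0$ is a regular value of $B|_\Sigma$.

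The function $v_B$ vanishes to second order on $L$, so $L\subset\Cr(v_B)$. In polar coordinates, $v_B=\rho^2w(\rho,\vartheta)$, where $w$ is smooth on $[0,\infty)\times\Sigma$ and $w(0,\cdot)=B|_\Sigma$. At a critical point with $\rho>0$,
\[
2w+\rho\,\pd_\rho w=0\,,\qquad d_\Sigma w=0\,.
\]
If such points accumulated on $L$, the compactness of $\Sigma$ would give a point where both $B|_\Sigma$ and its differential vanish, contrary to the choice of $B$. So $L$ is the whole critical set of $v_B$ in a neighborhood of $L$.
\end{proof}

This completes the proof of Theorems~\ref{T:exact} and~\ref{T:levels}. We finish with two applications to $M=\RR^n$, with the pole at the origin.

\begin{corollary}\label{C:universal}
There is a complete analytic metric on $\RR^n$ whose minimal Green's function tends to zero at infinity and has all the following properties:
\begin{enumerate}
\item It has infinitely many nondegenerate critical points of each index $1,\dots,n-1$.
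\item Every compact connected smooth hypersurface of $\RR^n$ is isotopic to one of its regular level sets.
\item Every compact connected smooth submanifold of $\RR^n$ of codimension at least $2$ is isotopic to a component of its critical set.
\end{enumerate}
\end{corollary}
\begin{proof}
There are countably many isotopy classes of compact submanifolds of $\RR^n$, and each has an analytic representative. After translations and dilations, the representatives of the classes in (2) bound a regular exhaustion $(\Om_k)$. In $\Om_{k+1}\sm\overline{\Om_k}$, place a small representative of the $k$-th class in (3) and $n-1$ further points, one for each index. Now apply Theorem~\ref{T:levels}.
\end{proof}

\begin{corollary}\label{C:tame}
Let $L\subset\{1<|x|<2\}$ be a compact analytic submanifold of $\RR^n$ of codimension at least $2$. Then there exist a finite set $P\subset\{1<|x|<2\}$ and complete analytic metrics $g_1,g_2$ on $\RR^n$ whose minimal Green's functions $G_1,G_2$ tend to zero at infinity, such that:
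\begin{enumerate}
\item $\Cr(G_1)=L\cup P$, and $|\pd^\alpha((g_1)_{ij}-\de_{ij})|\leq e^{-|x|}$ for $|x|\geq2$ and $|\alpha|\leq2$.
\item $\Cr(G_2)=\bigcup_{k\geq0}2^k(L\cup P)$, the metric $g_2$ is bi-Lipschitz to the Euclidean one, and $|\Rm_{g_2}|\leq C(1+|x|)^{-2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Carry out the smooth construction in part (1) of Theorem~\ref{T:main} with $\Om_k=\{|x|<2^k\}$ for $k\geq0$, taking $f=\kappa|x|^{2-n}$ outside a compact subset of the shell $Y:=\{1<|x|<2\}$. The form $*_gdf$ has the same flux as its Euclidean counterpart. Apply Lemma~\ref{L:glue} inside $Y$, next to each boundary sphere, and then Lemma~\ref{L:metric}. We may thus assume that $g$ is also Euclidean outside a compact subset of $Y$. Theorem~\ref{T:analytic} and Lemma~\ref{L:minimal} now give (1).

For (2), keep the Euclidean data on the unit ball, and on $2^k\overline Y$ ($k\geq0$) use the metric with coefficients $g_{ij}(2^{-k}x)$ and the function $2^{k(2-n)}f(2^{-k}x)$. These pieces fit together smoothly and solve the equation. The resulting metric is bi-Lipschitz to the Euclidean one, and its derivatives of order $m$ are $O(|x|^{-m})$. These bounds survive the approximation in Theorem~\ref{T:analytic}.
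\end{proof}

\begin{remark}
Taking $L$ to be an $(n-2)$-sphere, the metric $g_2$ answers (Q1) and (Q2) at once. It is observed in \cite[Section 3]{EP12}, using \cite{CM97}, that $\Cr(G)$ has finitely many components for analytic metrics with nonnegative Ricci curvature, Euclidean volume growth and quadratic curvature decay. The metric $g_2$ shows that the first of these three hypotheses cannot be omitted.
\end{remark}

\begin{remark}
In \cite[Section 2]{EP12}, the Green's function is taken to have a limit at each end, and it is deduced that $\Cr(G)\neq\emptyset$ unless $M$ is diffeomorphic to $\RR^n$. That conclusion is valid when $G$ tends to zero at infinity. Theorem~\ref{T:exact} with $Z=\emptyset$ shows that it fails for general minimal Green's functions.
\end{remark}

\begin{remark}
Admissible sets need not be submanifolds. Following an example of Simon (see \cite{HHHN99}), let $v:=x_1x_2+\psi(x_3)$ with $|\psi''|<1$. It solves $\operatorname{div}(A\nabla v)=0$ for $A:=I-\frac12\psi''(x_3)(e_1\otimes e_2+e_2\otimes e_1)$, and its critical set is the zero set of $\psi'$ on the $x_3$-axis. By Theorem~\ref{T:main}, every compact subset of a line in $\RR^3$, for instance a Cantor set, is the critical set of the minimal Green's function of a complete smooth metric. Our argument does not cover critical sets with noncompact components. These cannot occur when $G$ tends to zero at infinity, and we do not know whether every properly embedded noncompact submanifold of codimension at least $2$ can be realized.
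\end{remark}

\end{document}
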